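\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Spanning subhypergraphs of quasi-random hypergraphs]{Spanning subhypergraphs of bounded degree in quasi-random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a family of $k$-graphs \emph{forced} if, for large $n$, its $n$-vertex members are contained in every quasi-random $k$-graph of order $n$ with positive density and minimum degree $\Omega(n^{k-1})$. By the Blow-up Lemma, every family of graphs of bounded degree is forced. For $k\ge3$, Lenz and Mubayi asked which factors are forced, and Cheng and Staden asked the same question for arbitrary spanning hypergraphs.

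We solve this problem for all monotone families of $3$-graphs of bounded degree, by showing that there are exactly four obstructions. For every $k$, we solve it for all families of bounded degree whose failure of linearity is confined to bounded sets of vertices. No separability is assumed, so the embedded hypergraphs may be expanders.

Ding, Han, Sun, Wang and Zhou showed that density above $1/8$ and minimum codegree $\Omega(n)$ force all $3$-partite factors. We prove that these conditions force every spanning $3$-partite $3$-graph with bounded degree and bounded twin classes.
\end{abstract}

\maketitle

\section{Introduction}

We write $[m]=\{1,\dots,m\}$. A \emph{$k$-graph} $H$ has a finite vertex set $V(H)$, of size $v(H)$, and a set $E(H)$ of $k$-element subsets called \emph{edges}. The \emph{link} $N(v)$ of a vertex $v$ consists of the $(k-1)$-sets that form an edge with $v$, and $|N(v)|$ is the \emph{degree} of $v$. We write $\delta_s(H)$ for the least number of edges containing a set of $s$ vertices. Two distinct edges \emph{overlap} if they share at least two vertices, and $H$ is \emph{linear} if no two edges overlap. An \emph{$F$-factor} is a spanning union of disjoint copies of $F$. A family of $k$-graphs has \emph{bounded degree} if the degrees in its members have a common upper bound, and it is \emph{monotone} if it is closed under deleting vertices and edges. The $i$th smallest element of an ordered set has \emph{rank} $i$.

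The Blow-up Lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} implies that a quasi-random graph of positive density and linear minimum degree contains every spanning graph of bounded degree. This is far from true for hypergraphs, and the purpose of this paper is to find the statement that replaces it.

\subsection{Quasi-random hypergraphs}
We use the weakest standard extension to hypergraphs of the quasi-randomness of Chung, Graham and Wilson~\cite{CGW}.

\begin{defi}
An $n$-vertex $k$-graph $H$ is an \emph{$(n,p,\mu)$ $k$-graph} if, for all $X_1,\dots,X_k\subseteq V(H)$, at least $p|X_1|\cdots|X_k|-\mu n^k$ tuples in $X_1\times\dots\times X_k$ form edges.

A family $\mathcal G$ of $k$-graphs is \emph{forced} if for all $p,\alpha>0$ there are $\mu>0$ and $n_0$ such that every $(n,p,\mu)$ $k$-graph $H$ with $n\ge n_0$ and $\delta_1(H)\ge\alpha n^{k-1}$ contains every $n$-vertex member of $\mathcal G$.
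\end{defi}

The following problem was posed for factors by Lenz and Mubayi~\cite{LM}, and in general by Cheng and Staden~\cite{CS}.

\begin{prob}\label{prob}
For $k\ge3$, which families of $k$-graphs are forced?
\end{prob}

Factors of a linear $k$-graph are forced~\cite{LM}, and so are loose Hamilton cycles~\cite{LMM}, whereas $K_{2,2,2}$-factors are not~\cite{LM}. Ding, Han, Sun, Wang and Zhou~\cite{D1} characterized the forced $F$-factors when $k=3$, and when $F$ is $k$-partite. Cheng and Staden~\cite{CS} proved that the linear $3$-graphs obtained from separable graphs of bounded degree, by adding a new vertex to each edge, are forced. All these hypergraphs are separable: they fall into small pieces when few vertices are deleted.

\subsection{Forced families of $3$-graphs}
Our answer involves three notions. First, two vertices of a $3$-graph are \emph{twins} if their links have a pair in common. The classes of the equivalence relation generated by this are the \emph{twin classes}.

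Second, a linear order of the vertices is \emph{vanishing} if every common vertex of two overlapping edges has the same rank in both. Reiher, R\"odl and Schacht~\cite{RRS} proved that a fixed $3$-graph appears in all large quasi-random $3$-graphs of positive density if and only if it has a vanishing order. The third notion is the following.

\begin{defi}\label{def:root}
Given a partition of the vertices of a $k$-graph, a part $A$ is a \emph{root} if the other parts can be colored with $1,\dots,k-1$ so that every edge meeting $A$ consists of one vertex of $A$ and one vertex of each color. A root of size one is a \emph{singleton root}.
\end{defi}

In the next theorem, roots refer to the partition into twin classes.

\begin{thm}\label{thm:three}
A monotone family $\mathcal G$ of $3$-graphs of bounded degree is forced if and only if the following hold for $G\in\mathcal G$ as $n=v(G)\to\infty$.
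\begin{enumerate}
\item[(i)] The twin classes of $G$ have size $O(1)$.
\item[(ii)] $G$ has a vanishing order once $n$ is large.
\item[(iii)] The roots of $G$ cover $\Omega(n)$ vertices.
\item[(iv)] The number of singleton roots of $G$ tends to infinity.
\end{enumerate}
For an arbitrary family of bounded degree these conditions are sufficient, and they are necessary if $O(1)$ is replaced by $o(n)$ in {\rm(i)}.
\end{thm}

For $F$-factors, (i) is automatic and (iv) implies (iii), so we recover the characterization in~\cite{D1}. In general (iii) and (iv) act on different scales. For example, disjoint copies of $K_{2,2,2}$ together with $f(n)$ isolated edges are forced exactly when $f(n)\to\infty$. If $K_{2,2,2}$ is replaced by the $3$-graph $\{123,234,345,451\}$, the condition becomes $f(n)=\Omega(n)$.

\subsection{Forced families of $k$-graphs}
For general $k$ we combine the first two notions.

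\begin{defi}
An \emph{arrangement} of a $k$-graph $G$ is a partition of $V(G)$ into linearly ordered parts with the following property. For all overlapping edges $e,e'$ and every part $A$, we have $|e\cap A|=|e'\cap A|$, and each vertex of $e\cap e'\cap A$ has the same rank in $e\cap A$ as in $e'\cap A$. The arrangement is \emph{$t$-bounded} if all degrees in $G$ and all sizes of parts are at most $t$.
\end{defi}

The main work of the paper goes into the following embedding theorem.

\begin{thm}\label{thm:main}
Given $k\ge3$, $t\in\mathbb N$ and $\alpha>0$, there is $J$ such that for all $p,\rho>0$ there are $\mu>0$ and $n_0$ with the following property. Let $G$ be a $k$-graph on $n\ge n_0$ vertices with a $t$-bounded arrangement that has at least $\rho n$ roots and at least $J$ singleton roots. Then every $(n,p,\mu)$ $k$-graph $H$ with $\delta_1(H)\ge\alpha n^{k-1}$ contains $G$.
\end{thm}

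Call a partition of $V(G)$ a \emph{twin partition} if any overlapping edges $e,e'$ are joined by a sequence $e=e_0,e_1,\dots,e_r=e'$ of edges containing $e\cap e'$, such that each $e_{i-1}\triangle e_i$ lies inside one part. For $k=3$ the finest twin partition consists of the twin classes. A family is \emph{tame} if it has bounded degree and its members have twin partitions with parts of bounded size.

\begin{thm}\label{thm:tame}
For $k\ge3$, a tame family $\mathcal G$ of $k$-graphs is forced if and only if the following holds. For every $J$ there is $\rho>0$ such that every sufficiently large $G\in\mathcal G$ has an arrangement whose roots cover at least $\rho v(G)$ vertices and include at least $J$ singleton roots.
\end{thm}

The factors of a fixed $k$-graph form a tame family. For another example, take linear $k$-graphs of bounded degree without isolated vertices, and blow up each vertex into a nonempty set of at most $t$ vertices. These sets form both a twin partition and an arrangement, and each of them is a root. A vertex that has been multiplied is never a singleton root. So the resulting family is forced if and only if the number of vertices that were left single tends to infinity, however slowly.

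\subsection{Minimum codegree conditions}
Ding, Han, Sun, Wang and Zhou~\cite{D2} proved that quasi-random $3$-graphs of density above $1/8$ and minimum codegree $\Omega(n)$ have $F$-factors for every $3$-partite $F$, subject to divisibility. We extend their theorem beyond factors.

\begin{thm}\label{thm:codeg}
Given $t\in\mathbb N$ and $\eps,\alpha>0$, there are $\mu>0$ and $n_0$ such that the following holds for $n\ge n_0$. Every $(n,\frac18+\eps,\mu)$ $3$-graph $H$ with $\delta_2(H)\ge\alpha n$ contains every $n$-vertex $3$-partite $3$-graph with degrees at most $t$ and twin classes of size at most $t$.
\end{thm}

The constant $1/8$ is best possible already for $K_{2,2,2}$-factors~\cite{LM}.

\subsection{Related work}
Keevash~\cite{Ke} proved a blow-up lemma for all hypergraphs of bounded degree, under a much stronger regularity hypothesis on the host. H\`an, Han and Morris~\cite{HHM} found linear factors and loose Hamilton cycles in sparse pseudo-random hypergraphs, and pointed out the lack of a general embedding theorem even in the dense case. Tight Hamilton cycles are not forced; for the densities and degrees that they require, see~\cite{CHL,LWZ,Shu}. For fixed hypergraphs that appear at every positive density, see~\cite{RRS} and the recent paper of Lin, Ma and Zhou~\cite{LMZ}.

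\subsection*{Organization}
Section~\ref{sec:ideas} outlines the proof and derives the necessary conditions. Sections~\ref{sec:tools} and~\ref{sec:reg} contain a Ramsey-type lemma and the regularity method. We prove an embedding lemma in Section~\ref{sec:embed} and an absorbing lemma in Section~\ref{sec:absorb}. The theorems follow in Sections~\ref{sec:proofs} and~\ref{sec:codeg}, and we end with open problems.

\section{Proof ideas and the necessary conditions}\label{sec:ideas}

\subsection{Proof ideas}
An almost perfect tiling can be found one copy at a time. An expander has to be distributed over all the clusters of a regular partition at once, and overlapping edges make this difficult. The clusters that can host a part of an arrangement are found by Ramsey's theorem, which gives no control over where they lie.

We let each part draw a long random list of clusters from a distribution $\pi$. A bounded number of local Ramsey steps then selects compatible clusters from the lists. The expected number of vertices sent to a cluster depends on $\pi$ in a way we cannot compute. Nevertheless, Kakutani's fixed point theorem gives a distribution $\pi$ for which no cluster is overloaded. This leads to an almost spanning embedding.

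To cover the remaining vertices, we embed an auxiliary $k$-graph $G^+$ instead of $G$. It has slightly fewer vertices, and it contains many alternative positions for the neighborhoods of the roots. Leftover vertices are absorbed by roots, in groups with a large common link. A bounded number of vertices may resist grouping, and these are taken by the singleton roots.

\subsection{The necessary conditions}
\begin{lemma}\label{lem:refine}
The common refinement of an arrangement and a twin partition, with the inherited orders, is an arrangement. Each of its parts that lies inside a root of the original arrangement is a root.
\end{lemma}

\begin{proof}
Following the sequences in the definition of a twin partition, it suffices to consider overlapping edges $e,e'$ with $e\triangle e'$ inside one part $O_0$ of the twin partition. Let $A\cap O$ be a part of the refinement. If $O\ne O_0$, then $e$ and $e'$ meet it in the same set. If $O=O_0$, their intersections with it arise from $e\cap A$ and $e'\cap A$ by deleting the same common vertices, so sizes and ranks still agree. For the second assertion, use the inherited coloring.
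\end{proof}

The next construction combines those in~\cite{D1,LM,RRS}, with exceptional vertices of two kinds.

\begin{prop}\label{prop:nec}
Let $\mathcal G$ be a forced family of $k$-graphs, $J\in\mathbb N$ and $r\ge k-1$. There is $\rho>0$ such that every $G\in\mathcal G$ with $n=v(G)$ large has an arrangement with parts of size at most $n/r$, with a root of size at least $\rho n$, and with $J$ singleton roots.
\end{prop}

\begin{proof}
Put $q=(r+J+1)^k\binom k2$, $p=q^{-\binom k2}$ and $\alpha=\frac12p(2r)^{1-k}$. Take $\mu$ from the definition of a forced family, and let $\rho=\min\{\mu/(4k),1/(2r)\}$. Split an ordered $n$-set into intervals
\[
V_1,\dots,V_r,\ Z,\ \{z_1\},\dots,\{z_J\},
\]
where $|Z|=\lceil\rho n\rceil$ and the $V_i$ are as equal as possible. A $k$-set is \emph{allowed} if it lies in $V_1\cup\dots\cup V_r$, or if it has one vertex outside this union and one in each of $V_1,\dots,V_{k-1}$. The \emph{signature} of $\{v_1<\dots<v_k\}$ is the sequence of intervals containing $v_1,\dots,v_k$.

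Give every pair of vertices, independently and uniformly, one of the $q$ labels $(\sigma,\{i,j\})$, where $\sigma$ is a sequence of $k$ intervals and $i,j\in[k]$ are distinct. An allowed set $\{v_1<\dots<v_k\}$ of signature $\sigma$ is an edge of $H$ if each pair $v_iv_j$ has label $(\sigma,\{i,j\})$. This happens with probability $p$.

At most $\mu n^k/2$ tuples fail to form an allowed set, and every vertex lies in at least $(n/2r)^{k-1}$ allowed sets. By the bounded differences inequality, the number of edges in a given product $X_1\times\dots\times X_k$ falls $\mu n^k/2$ below its mean with probability $\exp(-\Omega(n^2))$. Likewise, a given degree falls below half its mean with probability $\exp(-\Omega(n))$. Hence some outcome $H$ is an $(n,p,\mu)$ $k$-graph with $\delta_1(H)\ge\alpha n^{k-1}$, and it contains $G$.

Overlapping edges of $H$ have the same signature, and their common vertices have the same ranks. Thus the intervals form an arrangement of $H$, in which $Z$ and the sets $\{z_j\}$ are roots. The same is true of the spanning subhypergraph $G$.
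\end{proof}

\section{Tools}\label{sec:tools}

We write $a\ll b$ when $a$ is chosen sufficiently small in terms of $b$ and all constants chosen earlier.

\subsection{Probabilistic tools}
The first fact follows from $r$ applications of Jensen's inequality.

\begin{fact}\label{fact:box}
Let $\Lambda\subseteq X_1\times\dots\times X_r$ have density $d$. If $v$ elements are chosen independently and uniformly from each $X_i$, then with probability at least $d^{v^r}$ all $v^r$ resulting tuples lie in $\Lambda$.
\end{fact}

We use the Lov\'asz Local Lemma in the following form; see~\cite{HSS}.

\begin{fact}\label{fact:lll}
Consider finitely many bad events determined by independent random variables. Suppose that each has probability at most $q$ and shares variables with at most $d\ge1$ others, where $4qd\le1$. Then with positive probability none occurs. Conditioning on this multiplies the probability of an event that shares variables with at most $j$ bad events by at most $(1-2q)^{-j}$.
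\end{fact}

Suppose that events $E_i$ satisfy $\PP(\bigcap_{i\in I}E_i)\le\prod_{i\in I}q_i$ for all $I$, and let $X$ count those that occur. Then $\EE\exp(\theta X)\le\prod_i(1+(\exp(\theta)-1)q_i)$ for $\theta>0$. So $X$ satisfies the usual Chernoff upper tail bounds with mean $\sum_iq_i$.

\subsection{A Ramsey-type lemma}
A \emph{face} of a $k$-graph is a subset of an edge with at least two vertices. A \emph{component} is a maximal set of edges connected by overlaps, viewed as a $k$-graph without isolated vertices. Each face belongs to exactly one component. In an arrangement all edges of a component meet the same parts, so a component meets at most $k$ parts.

A \emph{$p$-dense system} on a set $X$ consists of an integer $\ell$ and, for each $k$-set $I\subseteq X$, a set of \emph{allowed} labelings of the faces of $I$ by $[\ell]$, comprising at least a $p$-fraction of all such labelings. An injection $\psi\colon V(K)\to X$ is \emph{feasible} if the faces of $\psi(K)$ can be labeled so that every edge receives an allowed labeling.

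\begin{lemma}\label{lem:ramsey}
Given $k,t,R'$ and $p>0$, the following holds for all large $R$. Let $K$ be a $k$-graph consisting of one component, with a $t$-bounded arrangement $A_1,\dots,A_q$. Let $X_1,\dots,X_q$ be disjoint ordered sets of size $R$, with a $p$-dense system on their union. Then there are $X_i'\subseteq X_i$ of size $R'$ such that every injection mapping each $A_i$ increasingly into $X_i'$ is feasible.
\end{lemma}

For $k=3$, statements of this kind are proved in~\cite{D1,RRS}, and we follow their plan of choosing the labels one position at a time. We give a full proof, since we need this particular form for all $k$.

A \emph{frame} is a finite ordered set whose pairs are colored by $2$-subsets of $[k]$. An \emph{edge} of a frame is a set $\{v_1<\dots<v_k\}$ in which each $v_iv_j$ has color $\{i,j\}$. Copies of frames preserve order and colors. By the Ne\v set\v ril--R\"odl theorem~\cite{NR}, for all frames $\mathsf A,\mathsf B$ and every $r$ there is a frame $\mathsf C$ with the following property: for every $r$-coloring of the copies of $\mathsf A$ in $\mathsf C$, some copy of $\mathsf B$ has all its copies of $\mathsf A$ in one color.

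A set of edges is \emph{aligned} if each vertex has the same rank in all members that contain it. The edges through a given pair are aligned, as the color of a pair determines the ranks of both its vertices. The averaging in the next proof is familiar from the theory of spreadable arrays~\cite{Ka}.

\begin{lemma}\label{lem:select}
For every frame $\mathsf B$ and $c>0$ there is a frame $\mathsf C$ with the following property. If events $E_I$ of probability at least $c$ are assigned to the edges $I$ of $\mathsf C$, then there is a copy of $\mathsf B$ in which $\bigcap_{I\in\mathcal L}E_I\ne\emptyset$ for every aligned set $\mathcal L$ of edges.
\end{lemma}

\begin{proof}
Suppose that every frame has a bad assignment. Let $\mathsf C_j$ contain all frames with at most $j$ vertices. Restrictions of bad assignments are bad. So, by repeated use of the Ne\v set\v ril--R\"odl theorem, $\mathsf C_j$ has a bad assignment with the following property. For each frame $\mathsf A$ with at most $j$ vertices and each set $\mathcal L$ of its edges, $\PP(\bigcap_{I\in\mathcal L}E_I)$ varies by at most $1/j$ over the copies of $\mathsf A$. Along a subsequence of $j$, all these probabilities converge to limits $\tau(\mathsf A,\mathcal L)$. We obtain a contradiction by showing that $\tau(\mathsf A,\mathcal L)>0$ whenever $\mathcal L$ is aligned. We may assume that $\mathcal L$ covers all $v$ vertices of $\mathsf A$.

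Let $\mathsf A'$ arise from $\mathsf A$ by moving one vertex $x$ and recoloring pairs at $x$, in such a way that the members of $\mathcal L$ remain edges and keep their orders. We claim that $\tau(\mathsf A',\mathcal L)=\tau(\mathsf A,\mathcal L)$. Add to $\mathsf A-x$ a set of $m$ copies of $x$ placed as in $\mathsf A$, and $m$ copies placed as in $\mathsf A'$, and give all pairs of copies the same color. Find this frame in $\mathsf C_j$. For a copy $y$ of $x$, let $g_y$ be the indicator of $\bigcap_{x\in I\in\mathcal L}E_{I-x+y}$.

Any two copies $y\ne y'$, together with the neighbors of $x$ in $\mathcal L$, induce the same frame up to isomorphism. Hence all the numbers $\EE g_yg_{y'}$ have the same limit. If $g$ and $g'$ are the averages of $g_y$ over the two sets of copies, it follows that $\EE(g-g')^2\le2/m+o(1)$. Multiplying $g-g'$ by the indicator of $\bigcap_{x\notin I\in\mathcal L}E_I$ and taking expectations, we get $|\tau(\mathsf A,\mathcal L)-\tau(\mathsf A',\mathcal L)|\le\sqrt{2/m}$. This proves the claim.

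Now take a frame consisting of intervals $T_1<\dots<T_k$ of size $m$, in which all pairs between $T_i$ and $T_{i'}$ have color $\{i,i'\}$. Consider the maps $\psi$ that send the vertices of rank $i$ in $\mathcal L$ into $T_i$, for every $i$. If $\psi$ is injective, then the frame on its image is obtained from $\mathsf A$ by moves as above: treat the vertices in the order of their images, moving the $i$th one to the $i$th place and recoloring its pairs. So $\PP(\bigcap_{I\in\mathcal L}E_{\psi(I)})\to\tau(\mathsf A,\mathcal L)$ for each injective $\psi$. By Fact~\ref{fact:box} and Jensen's inequality, the average of these probabilities over all $\psi$ is at least $c^{v^k}$. Letting $m\to\infty$ gives $\tau(\mathsf A,\mathcal L)\ge c^{v^k}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ramsey}]
There are finitely many possible $K$, so we fix one. Color the injections that map each $A_i$ increasingly into $X_i$ according to whether they are feasible. By the product Ramsey theorem, it suffices to find one feasible such injection whenever the $X_i$ are large enough.

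Order $V(K)$ so that $A_1<\dots<A_q$. Color each pair inside an edge by its ranks in that edge, which is consistent by the definition of an arrangement, and color the other pairs arbitrarily. Let $S_1,\dots,S_z$ be the subsets of $[k]$ of size at least two, and call the frame just defined $\mathsf C_z$. For $i=z,\dots,1$, obtain $\mathsf C_{i-1}$ from Lemma~\ref{lem:select} with $\mathsf B=\mathsf C_i$ and $c=2^{-i}p$.

As $K$ is one component, there is $\sigma\colon[k]\to[q]$ such that the vertex of rank $i$ in every edge lies in $A_{\sigma(i)}$. Fix increasing injections $\chi_j\colon\mathsf C_0\to X_j$. Let an edge $\{v_1<\dots<v_k\}$ of $\mathsf C_0$ inherit the allowed labelings of $\{\chi_{\sigma(1)}(v_1),\dots,\chi_{\sigma(k)}(v_k)\}$. A face of a frame has the same set of ranks in all edges containing it; call this set its position.

For $i=0,\dots,z$ we find a copy of $\mathsf C_i$ and label its faces in positions $S_1,\dots,S_i$, so that for each edge at least a $2^{-i}p$-fraction of the completions are allowed. This is given for $i=0$. To pass from $i-1$ to $i$, let $E_I\subseteq[\ell]$ consist of those labels for the face of $I$ in position $S_i$ that leave a fraction of at least $2^{-i}p$. By averaging, $|E_I|\ge2^{-i}p\ell$. Lemma~\ref{lem:select} gives a copy of $\mathsf C_i$ in which each face in position $S_i$ has a label lying in $E_I$ for all edges $I$ containing it. We use these labels.

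In the final copy of $\mathsf C_z$ every edge has an allowed labeling. If a vertex of $A_j$ corresponds to $v$ in this copy, send it to $\chi_j(v)$. This injection is feasible.
\end{proof}

\section{The hypergraph regularity method}\label{sec:reg}

Let $|V|=n$, and let $\lambda$ assign a label in $[\ell]$ to every nonempty subset of $V$ of size at most $k$. We call $\lambda$ \emph{$\eps$-uniform} if
\[
\Big|\sum_{\mathbf v}\big(\mathbf 1[\lambda(\{v_1,\dots,v_r\})=j]-1/\ell\big)\,g_1(\mathbf v)\cdots g_r(\mathbf v)\Big|\le\eps n^r
\]
for all $r\in[k]$, $j\in[\ell]$ and $g_1,\dots,g_r\colon V^r\to[0,1]$ such that $g_i$ does not depend on the $i$th coordinate. The sum is over tuples of distinct vertices.

The \emph{cluster} $V_j$ is the set of vertices with label $j$, so $|V_j|=(1/\ell\pm\eps)n$. A \emph{pattern} is a labeling of the nonempty subsets of $[k]$ by $[\ell]$. Its \emph{cell} is the set of tuples of $k$ distinct vertices on which $\lambda$ induces this pattern.

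We use the regularity lemma in the form of Elek and Szegedy~\cite{ES}, which corresponds to the regular approximation lemma of R\"odl and Schacht~\cite{RS}.

\begin{thm}[Regularity lemma]\label{thm:reg}
Given $k,\ell_0$, $\delta>0$ and $\eps\colon\mathbb N\to(0,1)$, there is $\ell_1$ such that the following holds. Every $k$-graph $H$ of sufficiently large order $n$ has an $\eps(\ell)$-uniform labeling by $[\ell]$, for some $\ell_0\le\ell\le\ell_1$, such that the set of tuples forming edges of $H$ differs from a union of cells in at most $\delta n^k$ tuples.
\end{thm}

In~\cite{ES} uniformity is tested against cylinder intersections. The form above follows by multilinearity and by averaging over the partitions of $V$ into $r$ sets. The bound $\ell\ge\ell_0$ is obtained by splitting each label at random into $\ell_0$ labels.

\begin{lemma}[Counting lemma]\label{lem:count}
Let $\lambda$ be $\eps$-uniform. Let $\mathcal F$ be a family of nonempty subsets of size at most $k$ of a fixed set $Y$, and let $\xi\colon\mathcal F\to[\ell]$. Let $\Omega$ be the set of injections $\phi\colon Y\to V$ satisfying a list of conditions, each of which concerns a subset of $Y$ containing no member of $\mathcal F$. If $n$ is large, then the number of $\phi\in\Omega$ with $\lambda(\phi(f))=\xi(f)$ for all $f\in\mathcal F$ is
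\[
\ell^{-|\mathcal F|}|\Omega|\pm2|\mathcal F|\eps n^{|Y|}.
\]
\end{lemma}

\begin{proof}
Only $O(n^{|Y|-1})$ maps are not injective, so we may ignore injectivity. Take a largest $f\in\mathcal F$ and fix $\phi$ outside $f$. Every condition other than the label of $f$ ignores some vertex of $f$. So replacing the indicator of $\lambda(\phi(f))=\xi(f)$ by $1/\ell$ changes the total count by at most $\eps n^{|Y|}$. Now repeat with $\mathcal F\setminus\{f\}$.
\end{proof}

Let $H$ be an $(n,p,\mu)$ $k$-graph. Apply Theorem~\ref{thm:reg} with $\delta=\nu^2$ and a rapidly decreasing function $\eps$, and suppose that $\mu\ll p,1/\ell_1$. By Lemma~\ref{lem:count}, every cell has size $(1\pm\frac12)\ell^{1-2^k}n^k$. Call a pattern and its cell \emph{full} if at most a $\nu$-fraction of the cell consists of non-edges. Call $(j_1,\dots,j_k)\in[\ell]^k$ \emph{dense} if at least a $p/4$-fraction of the patterns with these vertex labels are full. Both notions are invariant under permuting $[k]$.

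At most $(\nu+\nu^2)n^k\le2\nu n^k$ tuples form edges and lie in cells that are not full. Each product $V_{j_1}\times\dots\times V_{j_k}$ contains at least $\frac78p(n/\ell)^k$ tuples forming edges. If $(j_1,\dots,j_k)$ is not dense, at most $\frac38p(n/\ell)^k$ of them lie in full cells. Therefore
\begin{equation}\label{eq:dense}
\text{all but at most }(4\nu/p)\ell^k\text{ tuples in }[\ell]^k\text{ are dense.}
\end{equation}

\section{The embedding lemma}\label{sec:embed}

Let $G$ be a $k$-graph with an arrangement. A \emph{port} is a $(k-1)$-graph $L$ with $V(L)\subseteq V(G)$ that has two properties. No edge of $L$ contains a face of $G$, and the parts meeting $V(L)$ can be colored with $k-1$ colors so that every edge of $L$ has one vertex of each color. For instance, the link of a root becomes a port when the root is deleted.

\begin{lemma}[Embedding lemma]\label{lem:embed}
Given $k\ge3$, $t\in\mathbb N$ and $p,\beta>0$, there is $c\in(0,1)$ such that for every $\gamma\in(0,c)$ the following holds when $1/n\ll\mu\ll\gamma$. Suppose that
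\begin{itemize}
\item $H$ is an $(n,p,\mu)$ $k$-graph, and $G$ is a $k$-graph with $v(G)\le(1-\gamma)n$ and a $t$-bounded arrangement;
\item $L_1,\dots,L_m,L_1',\dots,L_w'$ are ports with at most $t$ vertices each, where $\gamma n\le m\le cn$ and $0\le w\le t$, and no part or edge of $G$ meets two of them;
\item $\mathcal D$ is a family of at most $n^t$ $(k-1)$-graphs on $V(H)$, each with at least $\beta n^{k-1}$ edges, and $\Lambda_1,\dots,\Lambda_w\in\mathcal D$.
\end{itemize}
Then there is an embedding $\phi$ of $G$ into $H$ such that $\phi(L_j')\subseteq\Lambda_j$ for all $j\in[w]$, and every $\Lambda\in\mathcal D$ contains $\phi(L_i)$ for at least $cm$ indices $i\in[m]$.
\end{lemma}

\begin{proof}
Put $D=kt^2$ and $R_D=t$. For $d=D,\dots,1$, obtain $R_{d-1}\ge R_d$ from Lemma~\ref{lem:ramsey} with $R'=R_d$ and density $p/4$. Let
\[
R=R_0,\qquad c_1=2^{-tR-1}\beta^{(tR)^{k-1}},\qquad \nu\ll\eta\ll\gamma<c\ll c_1.
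\]
Below, $C$ denotes a constant depending only on $k,t,p,\beta,\gamma$, which may change from line to line. Regularize $H$ as in Section~\ref{sec:reg}, with $\ell\ge4/\gamma$ and with $\eps=\eps(\ell)$ so small that $\ell^C\eps\le\nu$ for all the constants $C$ that occur. In Steps 1--4 we label the vertices and faces of $G$. In Steps 5 and 6 we find an embedding that respects these labels.

\medskip\noindent\textbf{Step 1: a local rule.}
Give each part $A$ its own ordered set of $R$ \emph{indices}, and suppose that a \emph{list} $\mathbf a_A\in[\ell]^R$ assigns a cluster to each of them. A component $K$ is \emph{good} if any $k$ distinct indices of the parts meeting $K$ carry a dense tuple of clusters. In that case the full patterns define a $p/4$-dense system on these indices.

Each part meets at most $t^2$ components. So we can color the components with $D$ colors in such a way that components meeting a common part have different colors. In round $d=1,\dots,D$ we shrink every index set to size $R_d$. For the parts meeting a good component of color $d$ we use Lemma~\ref{lem:ramsey}, making the choice by a fixed rule from the lists and current index sets of these parts. All other parts keep their first $R_d$ current indices. Finally, map each part increasingly onto an initial segment of its remaining indices, and let $\xi(x)$ be the cluster carried by the index of $x$.

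For $x\in A$, the label $\xi(x)$ is an entry of $\mathbf a_A$, and it depends only on the lists of a fixed set of at most $C$ parts. Each list affects at most $C$ labels. If all components are good, then each of them is placed feasibly. Different components have no common face, so in that case $\xi$ extends to the faces of $G$ in such a way that
\begin{equation}\label{eq:full}
\text{every edge of $G$ receives a full pattern.}
\end{equation}

\medskip\noindent\textbf{Step 2: the lists at the ports.}
Let $L$ be one of the ports and let $\Lambda\in\mathcal D$. The parts meeting $L$ have at most $tR$ indices, which inherit the $k-1$ colors. For each of these indices choose a vertex of its cluster, independently and uniformly. We say that the lists at $L$ \emph{support} $\Lambda$ if, with probability at least $c_1$, every set of indices with one of each color gives an edge of $\Lambda$. In that case
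\begin{equation}\label{eq:support}
\text{independent uniform vertices $\phi(x)\in V_{\xi(x)}$ satisfy }\PP(\phi(L)\subseteq\Lambda)\ge c_1.
\end{equation}
If the lists are themselves uniformly random, then each index receives each vertex of $H$ with probability at least $1/(2n)$. By Fact~\ref{fact:box}, the overall probability of success is then at least $2c_1$. So uniformly random lists support $\Lambda$ with probability at least $c_1$.

We choose the lists at each $L_i$ uniformly. We choose the lists at $L_j'$ uniformly subject to supporting $\Lambda_j$. The parts meeting no port are called \emph{free}, and each draws its list from a distribution $\pi$ on $[\ell]^R$. The choices for different ports and free parts are independent.

\medskip\noindent\textbf{Step 3: the choice of $\pi$.}
Let $\Pi$ be the compact convex set of distributions on $[\ell]^R$ that give each list probability at most $(4/(\gamma\ell))^R$. We find $\pi\in\Pi$ such that
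\begin{equation}\label{eq:load}
\EE\,|\{x:\xi(x)=j\}|\le(1-\gamma/2)n/\ell\qquad\text{for all }j\in[\ell].
\end{equation}
Suppose that the free parts use $\pi'\in\Pi$. Let $\mathbf v_0(\pi')\in\mathbb R^\ell$ record the expected number of vertices of non-free parts with each label. For a free part $A$, let $\mathbf v_A(\mathbf a,\pi')$ be the corresponding vector for $A$, when its own list is set to $\mathbf a$. This vector is supported on the entries of $\mathbf a$, and its coordinates sum to $|A|$. Define
\[
\mathbf v(\pi,\pi')=\sum_{A\text{ free}}\ \sum_{\mathbf a}\pi(\mathbf a)\,\mathbf v_A(\mathbf a,\pi'),\qquad
\mathbf r(\pi')=(1-\gamma/2)\frac n\ell\,\mathbf 1-\mathbf v_0(\pi'),
\]
and let $\Phi(\pi')$ be the set of $\pi\in\Pi$ with $\mathbf v(\pi,\pi')\le\mathbf r(\pi')$ in every coordinate. Both vectors are continuous, and $\mathbf v$ is linear in $\pi$. Hence $\Phi$ has convex values and a closed graph.

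We check that $\Phi(\pi')\ne\emptyset$. By the minimax theorem it suffices, for each $\omega\in\mathbb R_{\ge0}^\ell$, to find $\pi\in\Pi$ with $\langle\omega,\mathbf v(\pi,\pi')\rangle\le\langle\omega,\mathbf r(\pi')\rangle$. Each coordinate of $\mathbf v_0$ is at most $t^2mR/\ell+t^3\le n/(2\ell)$, so $0\le r_j\le n/\ell$. Let $S$ consist of $\lceil\gamma\ell/4\rceil\le\gamma\ell/2$ coordinates at which $\omega$ is smallest, and put $\omega^*=\max_{j\in S}\omega_j$. If the free parts have $n'$ vertices in total, then
\[
\sum_{j\notin S}r_j\ge(1-\gamma/2)n-(v(G)-n')-\gamma n/2\ge n'.
\]
The uniform distribution $\pi$ on $S^R$ lies in $\Pi$ and satisfies
$\langle\omega,\mathbf v(\pi,\pi')\rangle\le\omega^*n'\le\langle\omega,\mathbf r(\pi')\rangle$, as required.

By Kakutani's fixed point theorem there is $\pi\in\Phi(\pi)$, and this is exactly~\eqref{eq:load}.

\medskip\noindent\textbf{Step 4: the choice of the labels.}
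The joint distribution of the lists of the parts meeting a component has density at most $C$ with respect to the uniform one. By~\eqref{eq:dense}, a component fails to be good with probability at most $C\nu$. By Fact~\ref{fact:lll} we may condition on all components being good. Moreover, if events $E_i$ depend on disjoint sets of at most $C$ of our independent choices, then the conditional probability of their intersection is at most $\prod_i(1+\eta)\PP(E_i)$. So the Chernoff upper tail bounds apply to such events.

Split $V(G)$ into at most $C$ sets, in each of which the labels $\xi(x)$ depend on disjoint sets of choices. Apply the Chernoff bound within each set to the events $\xi(x)=j$. For each $\Lambda\in\mathcal D$, apply it also to the events that the lists at $L_i$ do not support $\Lambda$. A union bound gives an outcome that satisfies~\eqref{eq:full} and the following.
\begin{enumerate}
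\item[(a)] Each label is given to at most $(1-\gamma/3)n/\ell$ vertices of $G$, and to at most $2tRm/\ell$ vertices of $L_1\cup\dots\cup L_m$.
\item[(b)] Each $\Lambda\in\mathcal D$ is supported at $c_1m/2$ or more of the ports $L_i$.
\end{enumerate}
We fix this labeling $\xi$.

\medskip\noindent\textbf{Step 5: counting embeddings.}
We add one vertex at a time and compare counts, as in the embedding lemma of Cooley, Fountoulakis, K\"uhn and Osthus~\cite{CFKO}.

Let $P=\bigcup_jV(L_j')$, so $|P|\le t^2$. Choose disjoint sets $Q_x\subseteq V_{\xi(x)}$ of size $\lceil\gamma n/(10t^2\ell)\rceil$ for $x\in P$. By~\eqref{eq:support} and averaging, we can do so in such a way that at least a $c_1^t/2$-fraction of the maps in $\prod_{x\in P}Q_x$ send every $L_j'$ into $\Lambda_j$. Let $\phi|_P$ be a uniformly random map of this kind. Independently, let $\phi$ on $V(G)\setminus P$ be a uniformly random injection with $\phi(x)\in V_{\xi(x)}\setminus\bigcup_yQ_y$. By (a), each of these target sets keeps at least $\gamma n/(5\ell)$ unused vertices.

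A face $f$ is \emph{correct} if $\lambda(\phi(f))=\xi(f)$. Let $P\subseteq Y\subseteq V(G)$ with $|Y|\le C$, and let $\mathcal F$ be a family of faces inside $Y$. Let $E$ be an intersection of events, each determined by $\phi$ on a set containing no member of $\mathcal F$. Let $E'\supseteq E$ be determined by $\phi$ outside $Y$. Then
\begin{equation}\label{eq:local}
\PP(E\text{ and all }f\in\mathcal F\text{ are correct})=\ell^{-|\mathcal F|}\,\PP(E)\pm\ell^C\eps\,\PP(E').
\end{equation}
Indeed, given $\phi$ outside $Y$, the map $\phi|_Y$ is uniform on a set of at least $\ell^{-C}n^{|Y|}$ injections. This set is defined by conditions on single vertices and on edges of ports, and these contain no face. So Lemma~\ref{lem:count} applies for each outcome in $E'$.

For $X\subseteq V(G)$, let $\kappa(X)$ be the number of faces of $G$ contained in $X$. Let $\mathcal Z(X)$ be the event that these faces are correct and that all edges inside $X$ are mapped to edges of $H$. Put $z(X)=\ell^{\kappa(X)}\PP(\mathcal Z(X))$. We prove by induction on $|X|$ that
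\begin{equation}\label{eq:ratio}
z(X)\ge(1-\eta)\,z(X-x)\qquad\text{for all }x\in X.
\end{equation}
The induction hypothesis gives $z(X\setminus Y)\le2^{|Y|}z(X-x)$ whenever $x\in Y$. In the two uses of~\eqref{eq:local} that follow, $Y$ consists of $P$ and all vertices near $P\cup\{x\}$, meaning those reachable from it along at most two edges, and $E'=\mathcal Z(X\setminus Y)$.

Let $\mathcal Z'$ be the event that $\mathcal Z(X-x)$ holds and all faces in $X$ through $x$ are correct. By~\eqref{eq:local},
\[
\ell^{\kappa(X)}\PP(\mathcal Z')\ge(1-\nu)\,z(X-x).
\]
Next let $e$ be an edge with $x\in e\subseteq X$, and put $e^*=e\cup P$. Let $M_e$ be the event that all faces of $e$ are correct but $\phi(e)\notin E(H)$. Given $\phi$ outside $e^*$, each value of $\phi|_e$ has probability at most $C(\ell/n)^k$. So, by~\eqref{eq:full}, $M_e$ has conditional probability at most $C\nu\ell^{-\kappa(e)}$. Apply~\eqref{eq:local} to $E=\mathcal Z(X\setminus e^*)\cap M_e$ and the faces in $X$ that meet $e^*$ but are not contained in $e$. This gives
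\[
\ell^{\kappa(X)}\PP(\mathcal Z'\cap M_e)\le C\nu\,z(X\setminus e^*)+\nu\,z(X-x)\le C\nu\,z(X-x).
\]
There are at most $t$ such edges and $\nu\ll\eta$, so~\eqref{eq:ratio} follows. In particular $z(V(G))\ge(1-\eta)^n$.

\medskip\noindent\textbf{Step 6: the ports $L_1,\dots,L_m$.}
Fix $\Lambda\in\mathcal D$ and a set $\mathcal I$ of ports $L_i$ at which $\Lambda$ is supported. A port $L$ \emph{fails} if $\phi(L)\not\subseteq\Lambda$. Consider sets $X\subseteq V(G)$ that contain every port of $\mathcal I$ that they meet, and let $j(X)$ be the number of ports of $\mathcal I$ inside $X$. Let $\mathcal U(X)$ be the event that these ports fail and that all faces inside $X$ are correct. We claim that
\begin{equation}\label{eq:fail}
u(X):=\ell^{\kappa(X)}\PP(\mathcal U(X))\le(1+\eta)^{|X|}(1-c_1/4)^{j(X)}.
\end{equation}

First let $X$ be a union of ports of $\mathcal I$. No face meets two ports, and we expose their images one port at a time. By (a), each vertex $x$ has at least $(1-4tRc)|V_{\xi(x)}|$ available images. So the conditional distribution on a port $L$ has density at most $1+c_1/4$ with respect to independent uniform choices from the clusters. For such independent choices, apply Lemma~\ref{lem:count} once with and once without the conditions $\phi(L)\subseteq\Lambda$. By~\eqref{eq:support}, the probability that the faces inside $V(L)$ are correct and $L$ fails is at most $(1-c_1/2)\ell^{-\kappa(V(L))}$. This gives~\eqref{eq:fail} for such $X$.

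Otherwise take $x\in X$ lying in no port of $\mathcal I$, and let $\mathcal F$ consist of the faces in $X$ through $x$. Let $Y$ be the union of $P$, $\{x\}$, these faces, and the ports of $\mathcal I$ meeting them. By~\eqref{eq:local}, $u(X)\le u(X-x)+\nu\,u(X\setminus Y)$. Since $j(X\setminus Y)\ge j(X)-C$, the claim follows by induction.

By~\eqref{eq:ratio} and~\eqref{eq:fail}, conditionally on $\mathcal Z(V(G))$, all ports of $\mathcal I$ fail with probability at most $\exp(3\eta n-c_1|\mathcal I|/4)$. Suppose that fewer than $cm$ of the $L_i$ are mapped into $\Lambda$. Then all but fewer than $cm$ of the ports supporting $\Lambda$ fail. The failing ones form one of at most $(3/c)^{cm}$ possible sets $\mathcal I$, and $|\mathcal I|\ge c_1m/4$ by (b). So the conditional probability that this happens for some $\Lambda\in\mathcal D$ is at most
\[
n^t(3/c)^{cm}\exp(3\eta n-c_1^2m/16)<1,
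\]
because $m\ge\gamma n$ and $\eta\ll\gamma<c\ll c_1$. Hence some $\phi\in\mathcal Z(V(G))$ has all the required properties.
\end{proof}

\section{The absorbing lemma}\label{sec:absorb}

A set $S\subseteq V(H)$ is \emph{$\beta$-linked} if $|\bigcap_{v\in S}N(v)|\ge\beta n^{k-1}$, where $n=v(H)$. The next lemma reduces the embedding problem to partitioning sets of vertices into linked sets.

\begin{lemma}[Absorbing lemma]\label{lem:absorb}
Given $k\ge3$ and $t,w\in\mathbb N$, there is $J$ such that the following holds when $1/n\ll\mu\ll p,\rho,\beta$. Let $a\in[t]$ and $h\ge0$. Let $H$ be an $(n,p,\mu)$ $k$-graph with $\delta_1(H)\ge\beta n^{k-1}$, and let $W\subseteq V(H)$ satisfy $h\le|W|\le w$ and the following property.
\begin{enumerate}
\item[$(\star)$] Every set $U$ with $W\subseteq U\subseteq V(H)$ and $|U|\equiv h\pmod a$ can be partitioned into $\beta$-linked $a$-sets and $h$ vertices of $W$.
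\end{enumerate}
Let $G$ be an $n$-vertex $k$-graph with a $t$-bounded arrangement that has at least $\rho n$ roots of size $a$ and, if $h>0$, at least $J$ singleton roots. Then $H$ contains $G$.
\end{lemma}

We use Montgomery's robustly matchable bipartite graphs. The case $b=m$ below is in~\cite{Mo}, and the general case follows by deleting vertices of $Z$.

\begin{lemma}\label{lem:template}
For large $m$ and $0\le b\le m$, there is a bipartite graph of maximum degree at most $100$ with sides $X$ and $Y\,\dot\cup\,Z$, where $|X|=3m$, $|Y|=2m$ and $|Z|=m+b$, that has a perfect matching after the deletion of any $b$ vertices of $Z$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Fix a prime $s>\max\{k,w,100\}$ and let $t'=kst^2$. Take $c$ from Lemma~\ref{lem:embed} for $k,t',p,\beta/2$. Choose $\sigma\ll c,\rho$, and put $m=\lfloor\sigma n\rfloor$, $b=\lfloor cm\rfloor$ and $\gamma=c\sigma/2$.

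\medskip\noindent\textbf{Sockets.}
Two parts are \emph{adjacent} if some edge meets both. The \emph{ball} of a root $A$ is the union of the parts at distance at most two from $A$. Fix a coloring for $A$ as in Definition~\ref{def:root}. For $y$ in the ball, let $\iota(y)$ be the color of $y$ if its part is adjacent to $A$, and let $\iota(y)=0$ otherwise. Consider a ball together with its edges, parts, orders, its root and the function $\iota$. The number of isomorphism types is bounded in terms of $k$ and $t$.

A \emph{socket} is a sequence $(A_i)_{i\in\mathbb Z_s}$ of roots with isomorphic balls. If $h>0$, choose $|W|$ sockets made of singleton roots, and index them by $W$. Then choose $3m+b$ sockets made of roots of size $a$, and index them by the set $Y\cup Z$ of Lemma~\ref{lem:template}. We require any two chosen roots to be at distance at least six, so that the balls are disjoint and no edge meets two of them. A greedy choice succeeds if $J$ is large in terms of $k,t,w$, because $\sigma\ll\rho$.

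The \emph{template} is a bipartite graph between the sockets and a set of \emph{nodes}. It consists of the graph of Lemma~\ref{lem:template}, with node set $X$, and, if $h>0$, of a complete bipartite graph between the sockets indexed by $W$ and $|W|-h$ further nodes. For each node $d$ take a new ordered set $B_d$, of size $a$ if $d\in X$ and of size one otherwise.

Fix a socket, and let $d_1,\dots,d_r$ be its neighbors in the template, so $r<s$. For $y$ in the ball of $A_0$, let $y_i$ be the corresponding vertex in the ball of $A_i$. For $0\le j\le r$, define $\theta_j$ on the union of the balls by
\[
\theta_j(y_i)=y_{i+j\iota(y)},
\]
except that for $j\ge1$ it maps $A_0$ increasingly onto $B_{d_j}$. Call an edge of $G$ \emph{local} to this socket if it meets a part adjacent to some $A_i$. Such an edge lies in the ball of $A_i$.

\medskip\noindent\textbf{The $k$-graph $G^+$.}
To form $V(G^+)$, delete from $V(G)$ the root $A_0$ of each socket, and add all the sets $B_d$. Then $v(G^+)=n-ab-h$. The edges of $G$ that are local to no socket remain edges of $G^+$. For each socket and each of its local edges $e$, we include $\theta_j(e)$ for $0\le j\le r$, omitting $j=0$ when $e$ meets $A_0$.

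We modify the arrangement as follows. In each socket, for each part other than $A_0$ in the ball of $A_0$, merge its $s$ copies into one part. Order this part so that $y_i<y'_{i'}$ whenever $y<y'$. The sets $B_d$ are new parts, and all other parts are unchanged. Degrees and sizes of parts are now at most $st$. To see that this is an arrangement, consider two overlapping edges of $G^+$.

If both are non-local edges of $G$, then the condition is inherited, since neither meets two balls. A non-local edge $e'$ cannot overlap an edge $\theta_j(e)$. Indeed, their common vertices would lie in $e$, so $e$ and $e'$ would overlap in $G$, although they do not meet the same parts. Edges coming from different sockets share at most one vertex, which lies in some $B_d$.

It remains to consider $\theta_j(e)$ and $\theta_{j'}(e')$ from one socket, where $e$ and $e'$ lie in the balls of $A_i$ and $A_{i'}$. The corresponding edges $\bar e,\bar e'$ in the ball of $A_0$ are equal or overlap. If neither meets $A_0$, then the intersection sizes and ranks in the merged parts are those of $\bar e$ and $\bar e'$, so they agree. Otherwise both meet $A_0$, and $\iota$ is injective on $\bar e$. Two common vertices then give
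\begin{equation}\label{eq:lines}
i+j\iota\equiv i'+j'\iota\pmod s\qquad\text{for two different values }\iota\in\{0,\dots,k-1\}.
\end{equation}
Hence $(i,j)=(i',j')$, and the condition is inherited from $e$ and $e'$.

For each socket, let $L$ be the $(k-1)$-graph formed by the sets $e\setminus A_0$, where $e\in E(G)$ meets $A_0$. If such a set shared two vertices with an edge of $G^+$, then by the argument leading to~\eqref{eq:lines} that edge would be $\theta_0(e')$ for some $e'$ meeting $A_0$. We omitted these edges. So $L$ is a port of $G^+$, with coloring $\iota$. It has at most $t'$ vertices, and no part or edge of $G^+$ meets two of these ports.

\medskip\noindent\textbf{The embedding.}
Apply Lemma~\ref{lem:embed} to $G^+$ and $H-W$, which is an $(n-|W|,p,2\mu)$ $k$-graph. The ports $L_i$ are those of the sockets in $Z$, and the ports $L_j'$ are those of the sockets indexed by $W$, if any. The family $\mathcal D$ consists of the common links of all $\beta$-linked $a$-sets and the links of the vertices of $W$, all restricted to $H-W$. We obtain an embedding $\phi$ of $G^+$ into $H-W$ with two properties. The port of the socket indexed by $v\in W$ is mapped into $N(v)$. The common link of any $\beta$-linked $a$-set contains the images of at least $b$ ports from $Z$.

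The set $U$ of uncovered vertices of $H$ contains $W$ and has size $ab+h$. By $(\star)$, it splits into $b$ linked $a$-sets and $h$ vertices of $W$. Assign these vertices to their own sockets. Assign the $a$-sets greedily to distinct sockets in $Z$ whose ports are mapped into their common links. Call all these sockets \emph{open}. The template has a perfect matching between the remaining sockets and the nodes.

Use $\theta_0$ on each open socket, $\theta_j$ on a socket matched to its neighbor $d_j$, and the identity elsewhere. This maps $V(G)$, without the roots $A_0$ of the open sockets, bijectively onto $V(G^+)$, and it takes edges to edges. Compose it with $\phi$, and map each of the remaining roots $A_0$ bijectively onto the set assigned to its socket. An edge meeting such a root consists of one vertex of the root and one edge of the port, so it is also mapped to an edge of $H$. We have found a spanning copy of $G$.
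\end{proof}

\section{Proofs of Theorems~\ref{thm:three}, \ref{thm:main} and~\ref{thm:tame}}\label{sec:proofs}

To verify $(\star)$, we need the following lemma.

\begin{lemma}\label{lem:linked}
Let $H$ be an $n$-vertex $k$-graph with $\delta_1(H)\ge\alpha n^{k-1}$. Let $a\in[t]$, $M=\lceil2t/\alpha\rceil$ and $\beta\le2^{-M-1}\alpha$. Then every set of $M$ vertices contains a $\beta$-linked $a$-set. Moreover, there is a set $W_0$ of at most $M^2$ vertices such that every $U\subseteq V(H)\setminus W_0$ can be covered by disjoint $\beta$-linked $a$-subsets of $U\cup W_0$.
\end{lemma}

\begin{proof}
The links of $M$ vertices have total size at least $\alpha Mn^{k-1}$. The $(k-1)$-sets lying in fewer than $t$ of these links contribute at most $\alpha Mn^{k-1}/2$. So at least $\alpha n^{k-1}/2$ sets lie in $t$ or more of the links, and the first assertion follows by the pigeonhole principle.

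For $j=1,\dots,M$, let $I_j$ be a maximal subset of $V(H)\setminus\bigcup_{i<j}I_i$ containing no $\beta$-linked $a$-set. Then $|I_j|<M$, and we put $W_0=\bigcup_jI_j$. Given $U$, remove linked $a$-sets from it until fewer than $M$ vertices $u_1,u_2,\dots$ remain. By maximality, $I_j\cup\{u_j\}$ contains a linked $a$-set through $u_j$. These sets complete the cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=\lceil2t/\alpha\rceil$ and $\beta=2^{-M-1}\alpha$, and take $J$ from Lemma~\ref{lem:absorb} with $w=M^2+M$. For some $a\in[t]$, the arrangement has at least $\rho n/t$ roots of size $a$. Let $W$ consist of the set $W_0$ from Lemma~\ref{lem:linked} and $M$ further vertices. By Lemma~\ref{lem:absorb}, it suffices to check $(\star)$ with $h=M$.

Let $U\supseteq W$ with $|U|\equiv M\pmod a$. Cover $U\setminus W$ by disjoint linked $a$-subsets of $(U\setminus W)\cup W_0$. What remains of $U$ is a subset of $W$ whose size is at least $M$ and congruent to $M$ modulo $a$. Remove linked $a$-sets from it until exactly $M$ vertices are left.
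\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Necessity follows from Proposition~\ref{prop:nec}. For sufficiency, let $t$ bound the degrees and the parts of the twin partitions. Given $p$ and $\alpha$, take $J$ from Theorem~\ref{thm:main} and then $\rho$ from the hypothesis. By Lemma~\ref{lem:refine}, every large $G\in\mathcal G$ has a $t$-bounded arrangement with at least $\rho v(G)/t$ roots and at least $J$ singleton roots. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that (i)--(iv) hold. A vanishing order is an arrangement with one part. By Lemma~\ref{lem:refine} and (i), the twin classes therefore form a $t$-bounded arrangement for some fixed $t$. By (iii), (iv) and Theorem~\ref{thm:main}, the family is forced.

Conversely, let $\mathcal G$ be forced, and consider the arrangements given by Proposition~\ref{prop:nec}. Listing the parts one after another gives a vanishing order, so (ii) holds. In any arrangement of a $3$-graph, twins lie in the same part. So the refinement in Lemma~\ref{lem:refine} is the partition into twin classes, and (iii) and (iv) follow. Moreover, for every $r$, the twin classes of all large $G\in\mathcal G$ have size at most $v(G)/r$.

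Finally, suppose that $\mathcal G$ is monotone and that some member has a twin class with at least $s$ vertices. Take a tree on $s$ of these vertices in which adjacent vertices are twins. For each of its $s-1$ edges, keep two overlapping edges of the $3$-graph that witness this. We obtain a member of $\mathcal G$ with between $s$ and $3s$ vertices and a twin class of size at least $s$. For large $s$ this contradicts the bound with $r=4$. Hence (i) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:codeg}}\label{sec:codeg}

The density $1/8$ enters through the following consequence of \cite[Lemma 6.2]{D2}, applied to $K_{2,2,2}$.

\begin{lemma}\label{lem:eighth}
Let $1/n\ll\mu\ll\lambda\ll\eps,\zeta$, and let $H$ be an $(n,\frac18+\eps,\mu)$ $3$-graph. If $X\subseteq V(H)$ and $\zeta n\le|X|\le(1-\zeta)n$, then at least $\lambda n^6$ copies of $K_{2,2,2}$ in $H$ have an odd number of vertices in $X$.
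\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:codeg}]
Let $G$ be the $3$-graph to be embedded. Its three vertex classes, ordered arbitrarily, form an arrangement in which every part is a root. By Lemma~\ref{lem:refine}, so do its twin classes. Hence for some $a\in[t]$ there are at least $n/t^2$ roots of size $a$. By Lemma~\ref{lem:absorb}, it suffices to find a set $W$, of size bounded in terms of $t$ and $\alpha$, that satisfies $(\star)$ with $h=0$.

Take $\lambda$ from Lemma~\ref{lem:eighth} with $\zeta=\alpha/3$, and choose $\beta\ll\eta\ll\lambda,\alpha$. Let $\Gamma$ be the graph of $\eta$-linked pairs. By the codegree condition, $\delta_1(H)\ge\alpha n^2/4$, and for every set $\Lambda$ of pairs,
\begin{equation}\label{eq:avg}
\text{at least $\alpha n/2$ vertices $v$ satisfy }|\Lambda\cap N(v)|\ge\alpha|\Lambda|/2.
\end{equation}
Thus $\Gamma$ has minimum degree at least $\alpha n/2-1$. By applying~\eqref{eq:avg} $a-1$ times, we also see that for every edge $uv$ of $\Gamma$ there is an $(a-1)$-set $T$, avoiding any given bounded set, such that $T\cup\{u,v\}$ is $\beta$-linked.

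We claim that $\Gamma$ stays connected when a bounded number of vertices are deleted. Otherwise some connected component $X$ of what remains satisfies $\zeta n\le|X|\le(1-\zeta)n$, and only $O(n)$ edges of $\Gamma$ leave $X$. A copy of $K_{2,2,2}$ with an odd number of vertices in $X$ has a vertex class that is split by $X$. Any pair is a vertex class of at most $n^4$ copies, and a non-edge of $\Gamma$ is a vertex class of at most $\eta n^4$ copies. So there are at most $\eta n^6+O(n^5)$ such copies, contrary to Lemma~\ref{lem:eighth}. This proves the claim. By its minimum degree, the remaining graph has diameter at most $9/\alpha$.

Next, for any $a$-set $S=\{u_1,\dots,u_a\}$ we construct a set $B_S$ of at most $9a^2/\alpha$ vertices, avoiding $S$ and any given bounded set, such that both $B_S$ and $B_S\cup S$ split into $\beta$-linked $a$-sets. All vertices chosen below are new. Take a linked $a$-set $\{v_1,\dots,v_a\}$. For each $i$, take a path $u_i=x_0,x_1,\dots,x_r=v_i$ in $\Gamma$ with $r\le9/\alpha$, and $(a-1)$-sets $T_1,\dots,T_r$ such that each $T_j\cup\{x_{j-1},x_j\}$ is linked. Let $B_S$ be the union of the sets $T_j\cup\{x_j\}$ over all these paths. Then $B_S\cup S$ splits into $\{v_1,\dots,v_a\}$ and the sets $T_j\cup\{x_{j-1}\}$.

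Take $W_0$ from Lemma~\ref{lem:linked}, with $\alpha/4$ in place of $\alpha$. Let $W$ be the disjoint union of $W_0$ and of one set $B_S$ for each $a$-subset $S$ of $W_0$. Let $U\supseteq W$ have size divisible by $a$. Cover $U\setminus W$ by disjoint linked $a$-subsets of $(U\setminus W)\cup W_0$. The rest of $W_0$ has size divisible by $a$. Split it into $a$-sets $S$, and partition each $B_S\cup S$, as well as each unused $B_S$, into linked $a$-sets. This verifies $(\star)$.
\end{proof}

\section{Concluding remarks}

We have answered Problem~\ref{prob} for monotone families of $3$-graphs of bounded degree, and for tame families in every uniformity. Two cases of bounded degree remain open.

For families of $3$-graphs that are not monotone, the necessary and the sufficient conditions in Theorem~\ref{thm:three} differ only in the size of the twin classes. Our proof needs each part to interact with boundedly many others, both in the Ramsey steps and in avoiding the tuples of clusters that are not dense.

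\begin{prob}
Which families of $3$-graphs of bounded degree, satisfying {\rm(ii)--(iv)} of Theorem~\ref{thm:three} and having twin classes of unbounded size $o(n)$, are forced?
\end{prob}

For $k\ge4$, the common refinement of two arrangements need not be an arrangement. So there is no canonical partition to play the role of the twin classes, and our proof of condition (i) does not extend.

\begin{prob}
For $k\ge4$, which monotone families of $k$-graphs of bounded degree are forced?
\end{prob}

\begin{thebibliography}{99}

\bibitem{CHL} Y. Chen, J. Han and X. Liu, Tight Hamiltonian cycles in uniformly dense $3$-graphs, arXiv:2608.14338.

\bibitem{CS} Y. Cheng and K. Staden, Transversals via regularity, arXiv:2306.03595.

\bibitem{CGW} F. R. K. Chung, R. L. Graham and R. M. Wilson, Quasi-random graphs, \emph{Combinatorica} 9 (1989), 345--362.

\bibitem{CFKO} O. Cooley, N. Fountoulakis, D. K\"uhn and D. Osthus, Embeddings and Ramsey numbers of sparse $k$-uniform hypergraphs, \emph{Combinatorica} 29 (2009), 263--297.

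\bibitem{D1} L. Ding, J. Han, S. Sun, G. Wang and W. Zhou, $F$-factors in quasi-random hypergraphs, arXiv:2108.10731.

\bibitem{D2} L. Ding, J. Han, S. Sun, G. Wang and W. Zhou, Tiling multipartite hypergraphs in quasi-random hypergraphs, arXiv:2111.14140.

\bibitem{ES} G. Elek and B. Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, \emph{Adv. Math.} 231 (2012), 1731--1772.

\bibitem{HSS} B. Haeupler, B. Saha and A. Srinivasan, New constructive aspects of the Lov\'asz local lemma, \emph{J. ACM} 58 (2011), Article 28.

\bibitem{HHM} H. H\`an, J. Han and P. Morris, Factors and loose Hamilton cycles in sparse pseudo-random hypergraphs, arXiv:2001.07254.

\bibitem{Ka} O. Kallenberg, Symmetries on random arrays and set-indexed processes, \emph{J. Theoret. Probab.} 5 (1992), 727--765.

\bibitem{Ke} P. Keevash, A hypergraph blow-up lemma, \emph{Random Structures Algorithms} 39 (2011), 275--376.

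\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, Blow-up lemma, \emph{Combinatorica} 17 (1997), 109--123.

\bibitem{LM} J. Lenz and D. Mubayi, Perfect packings in quasirandom hypergraphs I, \emph{J. Combin. Theory Ser. B} 119 (2016), 155--177.

\bibitem{LMM} J. Lenz, D. Mubayi and R. Mycroft, Hamilton cycles in quasirandom hypergraphs, \emph{Random Structures Algorithms} 49 (2016), 363--378.

\bibitem{LMZ} H. Lin, J. Ma and W. Zhou, Vanishing uniform Tur\'an densities: characterization and jumps, arXiv:2610.28574.

\bibitem{LWZ} H. Lin, G. Wang and W. Zhou, Sharp diagonal thresholds for tight Hamilton cycles in uniformly dense $3$-graphs, arXiv:2607.23748.

\bibitem{Mo} R. Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019), 106793.

\bibitem{NR} J. Ne\v set\v ril and V. R\"odl, Partitions of finite relational and set systems, \emph{J. Combin. Theory Ser. A} 22 (1977), 289--312.

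\bibitem{RRS} C. Reiher, V. R\"odl and M. Schacht, Hypergraphs with vanishing Tur\'an density in uniformly dense hypergraphs, \emph{J. Lond. Math. Soc.} 97 (2018), 77--97.

\bibitem{RS} V. R\"odl and M. Schacht, Regular partitions of hypergraphs: regularity lemmas, \emph{Combin. Probab. Comput.} 16 (2007), 833--885.

\bibitem{Shu} X. Shu, Tight Hamilton cycles in linearly quasirandom $3$-graphs, arXiv:2607.21568.

\end{thebibliography}
\end{document}
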